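\documentclass[11pt]{article}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\m}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\scshape A regularised Dean--Kawasaki model:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularised Dean--Kawasaki model of Cornalba, Shardlow and Zimmer is a
damped stochastic wave equation for the density and momentum density of $N$
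particles of width $\ep$ on a circle. Its noise coefficient is the square root
of the density. These authors proved that a unique $H^1$-valued mild solution
exists with high probability if $N$ is large and $N\ep^\theta\geq1$ for some
$\theta>7$.

We give a short, self-contained proof of their theorem. Existence, uniqueness
and the probability bound all come from one contraction, whose constant is
small because the noise is small. The only estimates needed for stochastic
integrals are the It\^o isometry and Doob's $L^2$ inequality. The proof works
for every $\theta>2$.
\end{abstract}

\section{Introduction}

Equations of Dean--Kawasaki type~\cite{Dean,Kawasaki} model the fluctuations of
a large but finite system of particles. In its original, purely diffusive form,
the equation has no solutions other than empirical measures~\cite{KLR}. To
obtain a model posed in a space of functions, Cornalba, Shardlow and
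Zimmer~\cite{CSZ19} gave each of $N$ inertial particles a width $\ep>0$, and
arrived at the \emph{regularised Dean--Kawasaki model}
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\partial_t\rho&=-\partial_xj,\\
\partial_tj&=-\gamma j-c^2\partial_x\rho-V'\rho
  +\frac{\sigma}{\sqrt N}\sqrt{\rho}\;\xi_\ep,\\
(\rho,j)|_{t=0}&=X_0=(\rho_0,j_0),
\end{aligned}
\right.
\end{equation}
on $D=[0,2\pi]$ with periodic boundary conditions. Here $\gamma,\sigma>0$,
$c^2=\sigma^2/(2\gamma)$, and $V\in C^2_{\per}(D)$. The Gaussian noise $\xi_\ep$
is white in time, and its spatial covariance is the von Mises kernel
\begin{equation}\label{eq:kernel}
p(x)=p(0)\exp\left\{-\frac{\sin^2(x/2)}{\ep^2}\right\},
\qquad \int_Dp(x)\m x=1.
\end{equation}

There are three obstacles to solving~\eqref{eq:model} in $H^1$. The square root
is singular at zero, and nothing keeps $\rho$ positive. Even a smooth function
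of $\rho$ is in general only locally Lipschitz as a map on $H^1$. Finally, the
noise becomes rough as $\ep\to0$. The main theorem of~\cite{CSZ19}
(Theorem~1.6 in the arXiv version) states that a unique mild solution
nevertheless exists on an event of probability at least $1-\nu$, provided $N$ is
large and $N\ep^\theta\geq1$ for some $\theta>7$. That theorem is the subject of
this paper; the derivation of the model is not revisited.

The same authors later treated interacting particles~\cite{CSZ20} and arbitrary
dimension $d$~\cite{CSZ21}; see also the account in~\cite{CS23}. The closest
work to ours is~\cite{CSZ21}. It reaches $\theta>2d$ by working in $H^s$ with
$s$ slightly above $d/2$, and adds fractional Sobolev estimates, sharp bounds
on Bessel functions and a localisation argument to the method of~\cite{CSZ19}.
All the proofs known to us follow that method, which we now recall.

\subsection{Original existence argument}\label{ss:orig}

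The proof in~\cite[Section~4]{CSZ19} has five steps.

\emph{Step 1.} The Hille--Yosida theorem provides a semigroup for the damped
wave operator.

\emph{Step 2.} The eigenvalues of the covariance are estimated individually
through recurrences for modified Bessel functions. This bounds the $H^1$-trace
of the noise by $C\ep^{-7}$.

\emph{Step 3.} The square root is smoothed near zero. The new coefficient is
shown to be locally Lipschitz and of linear growth, and a general existence
theorem for such equations~\cite{Tappe} is invoked.

\emph{Step 4.} Moments of order $q>2$ are bounded using stopping times,
Gronwall's lemma and Fatou's lemma.

\emph{Step 5.} A maximal inequality for stochastic convolutions, a second
Gronwall argument and Chebyshev's inequality show that the solution stays near
the noise-free one with high probability. On that event the smoothing is
inactive.

\subsection{Summary of the paper and main result}

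Let $Z=(\bar\rho,\bar\jmath)$ be the mild solution of~\eqref{eq:model} with the
noise term removed. The notion of solution is made precise in
Definition~\ref{def:mild}. We prove the following.

\begin{theorem}[Existence and uniqueness with high probability]\label{thm:main}
Let $X_0\in H^1_{\per}(D)\times H^1_{\per}(D)$ be deterministic, with
$\rho_0\geq\eta>0$. Let $T\in(0,\infty)$ be such that $\bar\rho>0$ on
$D\times[0,T]$; this holds for all sufficiently small $T$. Set
$\ell:=\min\{\ep,1\}$. There is a constant $K=K(X_0,T,\gamma,\sigma,V)$ such
that, whenever $N\ell^2\geq K$, there exist an adapted process $X=(\rho,j)$ with
continuous paths in $H^1_{\per}(D)\times H^1_{\per}(D)$ and an event $F$ with
\begin{equation}\label{eq:prob}
\mathbb{P}(F)\geq1-\frac{K}{N\ell^2}
\end{equation}
for which the following hold.
\begin{enumerate}
\item[(i)] On $F$, the process $X$ is a mild solution of~\eqref{eq:model} up to
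time $T$, and $\rho>0$.
\item[(ii)] If $\tilde X$ is a mild solution up to a random time $\zeta\leq T$,
then $\tilde X=X$ on $[0,\zeta]$, almost surely on $F$.
\end{enumerate}
In particular, let $\nu\in(0,1)$, and let $N\ep^\theta\geq1$ for some
$\theta>2$. Then (i) and (ii) hold with $\mathbb{P}(F)\geq1-\nu$ as soon as
$N\geq(K/\nu)^{\theta/(\theta-2)}$.
\end{theorem}

For $\theta>7$, the last assertion is the theorem of~\cite{CSZ19}, and every
finite time $T$ allowed there is allowed here. The threshold $\theta>2$ is the
one found in~\cite{CSZ21} for $d=1$, now attained with $H^1$-valued solutions.
We do not treat the interactions, rougher data or higher dimensions
of~\cite{CSZ21}.

The proof rests on one change of order. Earlier arguments first solve a
modified equation for noise of any size, and then show that the solution is
close to $Z$. We use the smallness of the noise from the outset. The fluctuation
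$Y=X-Z$ satisfies $Y=L[\sqrt{\rho}\,]$, where $L$ is a linear operator of small
norm. Projecting $Y$ onto a small ball makes the square root bounded and
globally Lipschitz at once, so the right-hand side becomes a contraction with
small range. Its fixed point is the solution, and the size of the range
gives~\eqref{eq:prob}. This replaces Steps~3--5. Steps~1 and~2 become two direct
computations: the wave flow is an explicit \emph{group}, and the size of the
noise is determined by the two numbers $p(0)$ and $p''(0)$.

The idea of staying near the positive noise-free solution, and of concluding by
Chebyshev's inequality, is that of~\cite{CSZ19}. Truncation on a ball is a
classical device, and is used for this model in~\cite{CSZ21,CS23} in addition to
the smoothing. Factoring a group out of a stochastic convolution is the simplest
case of the methods of~\cite{HS,FTT}. Summing the noise modes on the diagonal of
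the covariance is standard, see for instance~\cite{FG}, and our $\ep$-dependent
norm is a semiclassical Sobolev norm. Our contribution is to combine these into
a single short argument. No result from the papers just mentioned is used.

Section~\ref{s:2} fixes the norms and the notion of solution.
Section~\ref{s:3} contains the proof.

\section{Notation and assumptions}\label{s:2}

\subsection{Function spaces}

We regard $D$ as a circle, and primes denote derivatives in $x$. Constants $C$
may depend on $X_0,T,\gamma,\sigma,V$, but never on $N$ or $\ep$. With
$\ell=\min\{\ep,1\}$, we equip $H:=H^1_{\per}(D)$ and $\W:=H\times H$ with the
Hilbert norms
\[
\|u\|^2:=\ell^{-1}\|u\|_{L^2}^2+\ell\,\|u'\|_{L^2}^2,
\qquad
\|(\rho,j)\|_{\W}^2:=\|\rho\|^2+c^{-2}\|j\|^2.
\]
For each $\ep$ these are equivalent to the usual norms, so the choice has no
effect on what a solution is.

\begin{lemma}\label{lem:sob}
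For $u,v\in H$, we have
\begin{equation}\label{eq:sob}
\|u\|_\infty\leq\|u\|,\qquad
\|uv\|\leq\big(\|v\|_\infty+\ell^{1/2}\|v'\|_{L^2}\big)\,\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
On a circle, the oscillation of $u^2$ is at most half its total variation.
Hence
\[
\|u\|_\infty^2\leq\frac1{2\pi}\int_Du^2\m x+\int_D|uu'|\m x
\leq\Big(\frac1{2\pi}+\frac12\Big)\|u\|^2\leq\|u\|^2.
\]
The product rule and the triangle inequality give
$\|uv\|\leq\|v\|_\infty\|u\|+\ell^{1/2}\|u\|_\infty\|v'\|_{L^2}$, and the second
bound follows from the first.
\end{proof}

\subsection{The noise and the notion of solution}

Let $\{\beta_k\}_{k\in\mathbb Z}$ be independent standard Brownian motions with
respect to a complete, right-continuous filtration on
$(\Omega,\mathcal F,\mathbb P)$. Let $e_0=(2\pi)^{-1/2}$, let
$e_k=\pi^{-1/2}\cos(kx)$ for $k>0$, and let $e_k=\pi^{-1/2}\sin(kx)$ for $k<0$.
As in~\cite{CSZ19}, the noise is
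\[
\xi_\ep=\sum_{k\in\mathbb Z}\sqrt{\lambda_k}\,e_k\,\dot\beta_k,
\qquad \lambda_k:=\int_Dp(x)\cos(kx)\m x.
\]
Note that $\lambda_k\geq0$: the kernel $p$ is a positive multiple of
$\exp\{\cos x/(2\ep^2)\}$, and all powers of $\cos x$ have non-negative Fourier
coefficients.

We use the basic properties of the It\^o integral in a Hilbert
space~\cite[Chapter~4]{DPZ}. If $\psi_k$ are predictable $\W$-valued processes
with $\E\int_0^T\sum_k\|\psi_k\|_\W^2\m s<\infty$, then
$M(t)=\sum_k\int_0^t\psi_k\m\beta_k$ is a continuous martingale. For every
stopping time $\tau\leq T$, Doob's inequality and the It\^o isometry give
\begin{equation}\label{eq:doob}
\E\sup_{t\leq\tau}\|M(t)\|_\W^2
\leq4\,\E\int_0^\tau\sum_k\|\psi_k(s)\|_\W^2\m s.
\end{equation}
By localisation, $M(t)$ is defined and continuous in $t$ as long as
$\int_0^t\sum_k\|\psi_k\|_\W^2\m s$ is finite. The integral is \emph{local}: if
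two integrands agree up to a stopping time, so do their integrals.

Set $A(\rho,j):=(-j',-\gamma j-c^2\rho')$, with domain
$H^2_{\per}(D)\times H^2_{\per}(D)$, and $\alpha(\rho,j):=(0,-V'\rho)$. Let
$S(t)$ be the semigroup generated by $A$, see Lemma~\ref{lem:lin}. For a
continuous $\W$-valued function $f$ and a predictable $H$-valued process $g$,
write
\begin{align*}
Jf(t)&:=\int_0^tS(t-s)\,\alpha f(s)\m s,\\
I[g](t)&:=\frac{\sigma}{\sqrt N}\sum_k\sqrt{\lambda_k}
  \int_0^tS(t-s)\big(0,g(s)e_k\big)\m\beta_k(s).
\end{align*}
Subsection~\ref{ss:noise} shows that $I[g]$ is defined and continuous as long as
$\int_0^t\|g\|^2\m s<\infty$. As in~\cite{CSZ19}, the square root
in~\eqref{eq:model} is read as $\sqrt{|\rho|}$.

\begin{mydef}\label{def:mild}
Let $X=(\rho,j)$ be an adapted process on $[0,T]$ with continuous paths in $\W$
and $X(0)=X_0$. Let $\zeta$ be any random variable with values in $[0,T]$. We
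call $X$ a \emph{mild solution up to $\zeta$} if, almost surely,
$\sqrt{|\rho|}\in L^2(0,\zeta;H)$ and
\begin{equation}\label{eq:mild}
X(t)=S(t)X_0+JX(t)+I\big[\sqrt{|\rho|}\,\big](t),\qquad 0\leq t\leq\zeta.
\end{equation}
A \emph{mild solution up to $T$ on an event $F$} is the case
$\zeta=T\mathbf 1_F$.
\end{mydef}

Path continuity is no restriction, since the right-hand side of~\eqref{eq:mild}
provides a continuous version of any predictable mild solution. Note also that
the competitor $\tilde X$ in Theorem~\ref{thm:main}(ii) is not required to have
a positive density or finite moments.

\section{Mild solutions by a single contraction}\label{s:3}

We deal with the drift in Subsection~\ref{ss:lin}, the noise in
Subsection~\ref{ss:noise} and the square root in Subsection~\ref{ss:root}.
Theorem~\ref{thm:main} is proved in Subsection~\ref{ss:main}.

\subsection{The linear dynamics}\label{ss:lin}

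\begin{lemma}\label{lem:lin}
The following statements hold.
\begin{enumerate}
\item[(i)] The operator $A$ generates a strongly continuous group on $\W$. For
$t\geq0$, the operator norms of $S(t)$ and $S(-t)$ are at most $1$ and
$e^{\gamma t}$, respectively.
\item[(ii)] For every $t\geq0$, the operator $\mathrm{Id}-J$ on $C([0,t];\W)$
has the inverse $R=\sum_{n\geq0}J^n$, and
\begin{equation}\label{eq:R}
\sup_{s\leq t}\|Rf(s)\|_\W\leq e^{at}\sup_{s\leq t}\|f(s)\|_\W,
\qquad a:=c^{-1}\big(\|V'\|_\infty+\|V''\|_{L^2}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Statement (i).} On the $m$th Fourier coefficients $(u,v)\in\mathbb C^2$ of
$(\rho,j)$, the equation $\dot X=AX$ reads $\dot u=-imv$,
$\dot v=-imc^2u-\gamma v$. Define $S(t)$, $t\in\mathbb R$, by solving these
linear ordinary differential equations. The energy $E_m:=|u|^2+c^{-2}|v|^2$
satisfies
\[
\dot E_m=-2\gamma c^{-2}|v|^2\in[-2\gamma E_m,0].
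\]
Since $\|(\rho,j)\|_\W^2=2\pi\sum_m(\ell^{-1}+\ell m^2)E_m$, both bounds follow.
Dominated convergence in this sum gives strong continuity and identifies the
generator as $A$.

\emph{Statement (ii).} By~\eqref{eq:sob}, $\alpha$ has norm at most $a$. By
induction, $\|J^nf(t)\|_\W\leq\frac{(at)^n}{n!}\sup_{s\leq t}\|f(s)\|_\W$, and we
sum the Neumann series.
\end{proof}

The value $Rf(t)$ depends only on $f|_{[0,t]}$, so $R$ preserves adaptedness.
The noise-free solution is $Z=R[S(\cdot)X_0]$. It is continuous in $\W$ and does
not depend on $N$ or $\ep$. By~\eqref{eq:sob}, $\bar\rho$ is jointly continuous
in $(x,t)$, so $\rho_0\geq\eta$ implies $\bar\rho>0$ for small times. From now
on we fix $T$ as in Theorem~\ref{thm:main}, and set
\[
\delta:=\tfrac12\min_{D\times[0,T]}\bar\rho>0.
\]

\subsection{Size of the noise}\label{ss:noise}

\begin{lemma}\label{lem:noise}
For every $g\in H$, we have $\sum_k\lambda_k\|ge_k\|^2\leq\ell^{-1}\|g\|^2$.
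\end{lemma}

\begin{proof}
The Fourier series of the smooth even function $p$ can be written as
$p(x-y)=\sum_k\lambda_ke_k(x)e_k(y)$, and may be differentiated term by term.
Evaluating it and its derivatives at $y=x$ gives
\[
\sum_k\lambda_ke_k^2=p(0),\qquad
\sum_k\lambda_ke_ke_k'=0,\qquad
\sum_k\lambda_k(e_k')^2=-p''(0)=\frac{p(0)}{2\ep^2}.
\]
We expand $(ge_k)'=g'e_k+ge_k'$ and use $\ell\leq\ep$ to obtain
\[
\sum_k\lambda_k\|ge_k\|^2
=p(0)\Big(\|g\|^2+\frac{\ell}{2\ep^2}\|g\|_{L^2}^2\Big)
\leq\frac32\,p(0)\|g\|^2.
\]
Finally, \eqref{eq:kernel} shows that $p\geq e^{-1/4}p(0)\geq\frac34p(0)$ on
$[-\ell,\ell]$. As $p$ has integral one, $\frac32p(0)\leq\ell^{-1}$.
\end{proof}

Because $S$ is a group, we have $I[g](t)=S(t)M(t)$, where
\[
M(t):=\frac{\sigma}{\sqrt N}\sum_k\sqrt{\lambda_k}
\int_0^tS(-s)\big(0,g(s)e_k\big)\m\beta_k(s)
\]
is an ordinary It\^o integral. By Lemmas~\ref{lem:lin} and~\ref{lem:noise}, it is
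defined and continuous as long as $\int_0^t\|g\|^2\m s<\infty$. We set
\[
L[g]:=R\,I[g],\qquad
\tn{Y}_\tau^2:=\E\sup_{t\leq\tau}\|Y(t)\|_\W^2.
\]

\begin{prop}\label{prop:L}
Let $g$ be predictable with $\E\int_0^T\|g\|^2\m s<\infty$. Then $L[g]$ is
adapted and continuous, and for every stopping time $\tau\leq T$,
\[
\tn{L[g]}_\tau^2\leq\frac{C}{N\ell}\,\E\int_0^\tau\|g(s)\|^2\m s.
\]
\end{prop}

\begin{proof}
Adaptedness and continuity are inherited from $M$. Lemma~\ref{lem:lin}, applied
to each path, gives $\tn{L[g]}_\tau\leq e^{aT}\tn{M}_\tau$. By~\eqref{eq:doob}
and Lemma~\ref{lem:noise},
\[
\tn{M}_\tau^2\leq\frac{4\sigma^2e^{2\gamma T}}{c^2N\ell}\,
\E\int_0^\tau\|g(s)\|^2\m s.\qedhere
\]
\end{proof}

\subsection{A bounded and Lipschitz square root}\label{ss:root}

Let $\Pi$ be the nearest-point projection of $H$ onto the ball
$\{\|y\|\leq\delta\}$. Like any projection onto a closed convex subset of a
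Hilbert space, it is $1$-Lipschitz. For $t\in[0,T]$ and $Y=(y,z)\in\W$, define
\[
G(t,Y):=\sqrt{\bar\rho(t)+\Pi y}.
\]

\begin{lemma}\label{lem:root}
The map $G\colon[0,T]\times\W\to H$ is well defined and continuous, and
\[
\|G(t,Y)\|^2\leq C\ell^{-1},\qquad
\|G(t,Y_1)-G(t,Y_2)\|\leq C\|Y_1-Y_2\|_\W.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:sob} and the choice of $\delta$, every function
$u=\bar\rho(t)+\Pi y$ satisfies
\[
\delta\leq u\leq C,\qquad
\ell^{1/2}\|u'\|_{L^2}\leq\|\bar\rho'(t)\|_{L^2}+\delta\leq C.
\]
Hence $\sqrt u\in H$, and
$\|\sqrt u\|^2=\ell^{-1}\int_Du\m x+\ell\int_D(u')^2/(4u)\m x\leq C\ell^{-1}$.
For two such functions $u_1,u_2$, write $\sqrt{u_1}-\sqrt{u_2}=(u_1-u_2)v$, where
\[
v:=\frac1{\sqrt{u_1}+\sqrt{u_2}},\qquad
0<v\leq\frac1{2\sqrt\delta},\qquad
|v'|\leq\frac{|u_1'|+|u_2'|}{8\delta^{3/2}}.
\]
Then~\eqref{eq:sob} gives $\|\sqrt{u_1}-\sqrt{u_2}\|\leq C\|u_1-u_2\|$. This
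implies both the continuity of $G$ and the Lipschitz bound.
\end{proof}

\subsection{Proof of the main result}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The contraction.} For a continuous adapted $\W$-valued process
$Y$, set $\Phi(Y):=L[G(\cdot,Y)]$. By Proposition~\ref{prop:L} and
Lemma~\ref{lem:root}, there is a constant $C_0$, independent of $N$ and $\ep$,
such that
\begin{equation}\label{eq:Phi}
\tn{\Phi(Y)}_T^2\leq\frac{C_0}{N\ell^2},\qquad
\tn{\Phi(Y_1)-\Phi(Y_2)}_\tau^2\leq\frac{C_0}{N\ell}\,\tn{Y_1-Y_2}_\tau^2
\end{equation}
for every stopping time $\tau\leq T$. Take $K:=C_0\max\{2,\delta^{-2}\}$, and
assume $N\ell^2\geq K$. Since $\ell\leq1$, we have $C_0/(N\ell)\leq1/2$.

We next relate $\Phi$ to the model. Suppose that $Y(0)=0$, write
$X=(\rho,j)=Z+Y$, and introduce the stopping time
\[
\tau_Y:=\inf\{t:\|Y(t)\|_\W\geq\delta\}\wedge T.
\]
Up to $\tau_Y$ the projection is inactive, so $\rho\geq\delta$ and
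$\sqrt{|\rho|}=G(\cdot,Y)$. By Lemma~\ref{lem:lin}(ii),
equation~\eqref{eq:mild} is equivalent to $Y=L[\sqrt{|\rho|}\,]$. The locality of
the It\^o integral therefore gives, almost surely and for all $t\leq\tau_Y$,
\begin{equation}\label{eq:equiv}
X\text{ satisfies~\eqref{eq:mild} on }[0,t]
\quad\Longleftrightarrow\quad
Y=\Phi(Y)\text{ on }[0,t].
\end{equation}

\emph{Step 2: Existence.} The continuous adapted processes with
$\tn{Y}_T<\infty$ form a Banach space. By~\eqref{eq:Phi}, $\Phi$ is a
contraction of this space into itself. Let $Y$ be its fixed point, so that
$Y(0)=0$, and set
\[
X:=Z+Y,\qquad F:=\Big\{\sup_{t\leq T}\|Y(t)\|_\W<\delta\Big\}.
\]
On $F$ we have $\tau_Y=T$, so~\eqref{eq:equiv} proves (i). Chebyshev's
inequality and~\eqref{eq:Phi} give
\[
\mathbb P(\Omega\setminus F)\leq\delta^{-2}\tn{\Phi(Y)}_T^2\leq\frac{K}{N\ell^2},
\]
which is~\eqref{eq:prob}.

\emph{Step 3: Uniqueness.} Let $\tilde X=Z+\tilde Y$ be a mild solution up to
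$\zeta$. Since the filtration is right-continuous,
\[
\tau:=\inf\{t:\tilde Y(t)\neq\Phi(\tilde Y)(t)\}\wedge T
\]
is a stopping time. By~\eqref{eq:equiv}, $\tau\geq\zeta\wedge\tau_{\tilde Y}$.
Both $\tilde Y$ and $\Phi(\tilde Y)$ are continuous and vanish at time zero, so
they agree on $[0,\tau]$. Thus~\eqref{eq:Phi} shows first that
$\tn{\tilde Y}_\tau<\infty$, and then that
\[
\tn{\tilde Y-Y}_\tau^2=\tn{\Phi(\tilde Y)-\Phi(Y)}_\tau^2
\leq\tfrac12\tn{\tilde Y-Y}_\tau^2.
\]
Hence $\tilde Y=Y$ on $[0,\tau]$ almost surely. If $\tau_{\tilde Y}<\zeta$, then
$\tau_{\tilde Y}\leq\tau$ and
$\|Y(\tau_{\tilde Y})\|_\W=\|\tilde Y(\tau_{\tilde Y})\|_\W=\delta$, which is
impossible on $F$. So $\zeta\leq\tau_{\tilde Y}$ on $F$, whence $\zeta\leq\tau$
there. This proves (ii).

\emph{Step 4: The scaling.} If $N\ep^\theta\geq1$, then $\ell\geq N^{-1/\theta}$.
For $\theta>2$ and $N\geq(K/\nu)^{\theta/(\theta-2)}$, we obtain
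$N\ell^2\geq N^{1-2/\theta}\geq K/\nu$, and~\eqref{eq:prob} gives
$\mathbb P(F)\geq1-\nu$.
\end{proof}

\begin{rem}
The weight in the norm serves only to improve the scaling. With the usual $H^1$
norm and $\ep\leq1$, the same proof goes through with $C\ep^{-3}$ as the constant
in Lemma~\ref{lem:noise} and $C/(N\ep^3)$ as both constants in~\eqref{eq:Phi}.
This gives $\theta>3$, which already contains the theorem of~\cite{CSZ19}. We
make no claim that $\theta>2$ is optimal.
\end{rem}

\end{document}
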